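\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bP}{\mathbf P}
\newcommand{\bl}{\boldsymbol\ell}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\title[Interpolation determinants and $q$-series]{Interpolation determinants and irrationality measures for three $q$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a criterion that improves the irrationality measure given by a sequence of linear forms when these forms are the values of a solution of a $q$-difference system. We apply it to Ramanujan's theta function $\psi$, to the series $\Delta(r)=\sum_{m\ge0}d(2m+1)r^m$, and to the generating function $B_4$ of $4$-regular partitions. For every integer $x$ with $|x|\ge2$, their values at $x^{-1}$ have irrationality measures at most $2.398$, $3.47$ and $2.521$, respectively. The previous bounds, due to Koizumi and Yokoi, were $2.571\ldots$, $3.940\ldots$ and $3$. The proofs are effective.
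\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

The irrationality measure $\mu(\xi)$ of an irrational real number $\xi$ is the infimum of the numbers $\mu_0$ such that $|\xi-a/b|\ge b^{-\mu_0}$ for all integers $a,b$ with $b$ sufficiently large. Write $(u;q)_m=\prod_{i=0}^{m-1}(1-uq^i)$. For $|r|<1$, consider
\[
\psi(r)=\sum_{t\ge0}r^{t(t+1)/2},\qquad
\Delta(r)=\sum_{t\ge0}\frac{r^t}{1-r^{2t+1}},\qquad
B_4(r)=\frac{(r^4;r^4)_\infty}{(r;r)_\infty}.
\]
The coefficient of $r^m$ in $\Delta$ is the number of divisors of $2m+1$. In $B_4$ it is the number of partitions of $m$ with no part divisible by $4$. For integers $x$ with $|x|\ge2$, Koizumi--Yokoi~\cite{KY} proved
\[
\mu(\psi(x^{-1}))\le\frac{18}7,\qquad
\mu(\Delta(x^{-1}))\le\frac{18\pi^2}{7\pi^2-24},\qquad
\mu(B_4(x^{-1}))\le3.
\]
These are the best earlier bounds known to us. They come from Ap\'ery-type linear forms and the classical criterion, which tests a hypothetical good approximation $a/b$ against two consecutive forms.

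Such forms have a property that the classical criterion does not use. Up to an explicit factor, the $j$th form is the value at $z=q^j$ of one entire function, which satisfies a $q$-difference equation. We exploit this by testing $a/b$ against many forms at once, in a determinant that also contains Taylor coefficients of formal solutions at $z=0$ and $z=\infty$.

\subsection{The determinant criterion}

Fix an integer $p$ with $|p|\ge2$, and put
\[
q=p^{-1},\qquad \rho=|p|,\qquad \cR=\Z[q].
\]
For $y\in\Q^\times$, let $\ord y$ be the largest integer $k$ for which the denominator of $q^ky$ is prime to $p$, and let $\ord0=\infty$. Then $\ord(yy')\ge\ord y+\ord y'$ and $\ord(y+y')\ge\min(\ord y,\ord y')$. Moreover,
\begin{equation}\label{eq:liouville}
|y|\ge\rho^{\ord y}\qquad(0\ne y\in\cR).
\end{equation}

We call a $2\times2$ matrix $N(z)$ over $\cR[z]$ \emph{admissible of type $(s,D)$} if its entries have degree at most $D$, its determinant vanishes at $z=0$ to exact order $s\ge1$, and $N(0)$ fixes a vector $U_0=(1,\eta_0)^{\mathsf T}\in\cR^2$. By Lemma~\ref{lem:formal} below, there is then a unique vector of power series with
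\begin{equation}\label{eq:system}
U(z)=N(z)U(qz),\qquad U(0)=U_0,
\end{equation}
and it is entire. For a real number $\xi$ and $\lambda>0$, we consider two conditions.
\begin{itemize}
\item[(A)] For all large $j$ there are nonzero real numbers $c_j$ such that
\[
c_jU(q^j)\in(\Z\xi+\Z)^2,\qquad c_{j+1}/c_j\in\Q,\qquad |c_j|\le\rho^{-\lambda j^2+o(j^2)}.
\]
\item[(B)] For some $u\in\Q^\times$, the matrix $M(w)=uw^D\adj N(1/w)$ is admissible of type $(1,D)$, and $\ord\nu_j$ is bounded below, where
\[
\nu_j=\frac{c_{j+1}}{c_j}\cdot\frac{q^{Dj}}{u\det N(q^j)}.
\]
\end{itemize}
Here $\adj$ denotes the adjugate. Under (A), the classical criterion gives $\mu(\xi)\le s/(2\lambda)$.

\begin{theorem}\label{thm:criterion}
Let $N$ be admissible of type $(s,D)$, and assume \textup{(A)}. Let $\delta>0$, $\sigma\ge0$ and $\tau$ satisfy $\sigma+\delta<\min(1,\tau)$. If $\sigma>0$, assume also \textup{(B)}. Put $\kappa=(\tau+\sigma+\delta)/2$. For $0\le g\le\delta$, put $\Lambda=\kappa-\sigma-g$ and
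\[
\begin{aligned}
\Psi(g)={}&\int_1^{1+\delta}\bigl((\kappa-\tau)v-\lambda v^2\bigr)\,dv
+\int_{1+\delta-g}^{1+\delta}\Bigl(\frac s2v^2+\tau v\Bigr)dv\\
&-\frac{g^2+(\delta-g)^2}2-\frac{\Lambda^2(2\Lambda+3\sigma)}{6D}.
\end{aligned}
\]
Finally, put
\[
\cV=\begin{dcases}
\frac{\delta^2}4-\frac{\tau^3}{12s}&\text{if }\sigma=0,\\
\sigma\Bigl(\delta+\frac{\delta^2}2\Bigr)+\frac{\delta^2}2-\frac{(\sigma+\delta)^3}{12}-\frac{\tau^3}{12s}&\text{if }\sigma>0.
\end{dcases}
\]
Then $\xi$ is irrational. If $\mu_0>1$ and $\Psi(\delta/\mu_0)<\cV$, then $|\xi-a/b|\ge b^{-\mu_0}$ for all integers $a,b$ with $b$ sufficiently large.
\end{theorem}

\subsection{Main irrationality results}

\begin{theorem}\label{thm:main}
If $x$ is an integer with $|x|\ge2$, then
\[
\mu(\psi(x^{-1}))\le2.398,\qquad
\mu(\Delta(x^{-1}))\le3.47,\qquad
\mu(B_4(x^{-1}))\le2.521.
\]
In each case the inequality $|\xi-a/b|\ge b^{-\mu_0}$, with the stated exponent, holds for all $b$ beyond an effectively computable bound depending on $x$.
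\end{theorem}

For $\Delta$ we use the same approximations as Koizumi--Yokoi, so the whole gain comes from Theorem~\ref{thm:criterion}. For $\psi$ and $B_4$ we also change the approximations. We take them from a two-parameter family attached to Lebesgue's identity, and for $\psi$ we show that the cyclotomic factor found in~\cite{KY} persists in this family.

\begin{remark}
One expects all three irrationality measures to equal $2$. We have not been able to prove this.
\end{remark}

\subsection{Related methods}

The forms used for $\psi$ are the classical ones for the Tschakaloff series; see Bundschuh~\cite{Bun} and Zudilin~\cite{Zud07}. The series used for $\Delta$ is a case of a construction of Bundschuh--Zudilin~\cite{BZ}. Pad\'e approximation combined with iteration of a functional equation is a standard device, used for example by V\"a\"an\"anen~\cite{Vaa}. The product $B_4(-r)$ is the value of a Ramanujan--Selberg continued fraction, and irrationality measures for such fractions were studied by Matala-aho--Meril\"a~\cite{MM}.

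Our determinant is an interpolation determinant in the sense of Laurent~\cite{Lau}. Its nonvanishing rests on a $q$-analogue of Shidlovskii's argument; compare~\cite{AMV} and \cite[Section~5]{FLSZ}. Hankel determinants were applied to $q$-series by B\'ezivin~\cite{Bez} and by Krattenthaler--Rochev--V\"a\"an\"anen--Zudilin~\cite{KRVZ}. The closest precedent is Zudilin's irrationality proof for the generalized $q$-logarithm~\cite{Zud16}, which already expands the $j$th linear form in powers of $q^j$.

\subsection{Summary of results}

The third column shows what the classical criterion gives for our linear forms.

\begin{center}
\begin{tabular}{lllll}
\toprule
Target&$(s,D,\lambda)$&$s/(2\lambda)$&Bound in \cite{KY}&New bound\\
\midrule
$\psi(x^{-1})$&$(21,13,13/3)$&$2.423\ldots$&$2.571\ldots$&$2.398$\\
$\Delta(x^{-1})$&$(6,5,7/6-4/\pi^2)$&$3.940\ldots$&$3.940\ldots$&$3.47$\\
$B_4(x^{-1})$&$(8,5,3/2)$&$2.666\ldots$&$3$&$2.521$\\
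\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:family} constructs the two-parameter family. Section~\ref{sec:tools} collects general lemmas, and Section~\ref{sec:det} proves Theorem~\ref{thm:criterion}. The three bounds of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:psi}--\ref{sec:b4}. We write $y_+=\max(y,0)$ throughout.

\section{Construction of a two-parameter family of linear forms}\label{sec:family}

In this section $\varepsilon\in\{1,-1\}$, $p=\varepsilon x$, and
\[
\xi=\frac{(\varepsilon q^2;q^2)_\infty}{(\varepsilon q;q^2)_\infty}.
\]
For $\varepsilon=1$, Gauss's identity gives $\xi=\psi(x^{-1})$. For $\varepsilon=-1$ we have $\xi=B_4(x^{-1})$, because $B_4(r)=(-r^2;r^2)_\infty/(r;r^2)_\infty$.

\subsection{Contiguous relations}

Put
\[
f(Z,\alpha)=\sum_{t\ge0}q^{t(t+1)/2}\frac{(\alpha;q)_t}{(q;q)_t}Z^t.
\]
Lebesgue's identity \cite[Corollary~2.7]{And} states that $f(1,\alpha)=(\alpha q;q^2)_\infty(-q;q)_\infty$. Comparing coefficients of $Z^t$ gives
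\begin{align}
f(Z,\alpha)-f(qZ,\alpha)&=qZ(1-\alpha)f(qZ,q\alpha),\label{eq:f1}\\
f(Z,\alpha)-\alpha f(qZ,\alpha)&=(1-\alpha)f(Z,q\alpha).\label{eq:f2}
\end{align}
These imply $f(Z,\alpha)=f(Z,q\alpha)-\alpha qZf(qZ,q\alpha)$. Hence the vector $\mathbf f(Z,\alpha)=(f(Z,\alpha),\alpha f(qZ,\alpha))^{\mathsf T}$ satisfies
\begin{equation}\label{eq:steps}
\begin{aligned}
\mathbf f(Z,\alpha)&=\begin{pmatrix}1+qZ&-qZ\\ \alpha&0\end{pmatrix}\mathbf f(qZ,\alpha),\\
\mathbf f(Z,\alpha)&=\begin{pmatrix}1+qZ-\alpha qZ&-qZ\\ \alpha&-\alpha qZ\end{pmatrix}\mathbf f(qZ,q\alpha).
\end{aligned}
\end{equation}
The two determinants are $\alpha qZ$ and $-\alpha q^2Z^2(1-\alpha)$.

\subsection{The linear forms}

For $m\in\Z$ and $n\ge0$, define
\[
\omega(m,n)=\frac{q^{n(n+1)/2+mn}(\varepsilon q;q)_n}{(\varepsilon q;q^2)_\infty(-q;q)_\infty},
\qquad L(m,n)=\omega(m,n)f(q^{m+n},\varepsilon q^{n+1}).
\]

\begin{lemma}\label{lem:integral}
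For $m,n\ge0$ we have $L(m,n)\in\Z[p]\xi+\Z[p]$. This also holds in $\Q((q))$ when $p=q^{-1}$ is an indeterminate, with the same coefficient polynomials.
\end{lemma}

\begin{proof}
Relation \eqref{eq:f1}, and relation \eqref{eq:f2} with $qZ$ in place of $Z$, become
\begin{align}
L(m,n+1)&=L(m,n)-p^nL(m+1,n),\label{eq:L1}\\
L(m,n+1)&=q^{m+1}L(m+1,n)-\varepsilon q^{m+2}L(m+2,n).\label{eq:L2}
\end{align}
By Lebesgue's identity, $L(0,0)=\xi$ and $L(-1,1)=1$. Thus \eqref{eq:L2} gives $L(1,0)=\varepsilon p(\xi-1)$. Equating the two right-hand sides at $n=0$, we find
\[
\varepsilon L(m+2,0)=(p+p^{m+2})L(m+1,0)-p^{m+2}L(m,0).
\]
This settles $n=0$, and \eqref{eq:L1} gives the induction step in $n$.
\end{proof}

\subsection{Restriction to a ray}

\begin{proposition}\label{prop:ray}
Let $k\ge1$ be an integer. Then $U(z)=\mathbf f(z^{k+1},\varepsilon qz^k)$ solves \eqref{eq:system} for an admissible matrix of type
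\[
(s,D)=(3k^2+4k+1,\ 2k^2+2k+1).
\]
Suppose that $h_j$ are integers prime to $x$, that $|h_j|=\rho^{\gamma j^2+o(j^2)}$, and that $L(j,kj)$ and $L(j+1,kj)$ lie in $h_j(\Z\xi+\Z)$. Then \textup{(A)} and \textup{(B)} hold with $\lambda=k^2/2+k+\gamma$.
\end{proposition}

\begin{proof}
Put $Z=z^{k+1}$ and $\alpha=\varepsilon qz^k$. To pass from $U(z)$ to $U(qz)$, apply the first relation of \eqref{eq:steps} once and the second $k$ times. Let $N$ be the product of these matrices. Each factor equals $\operatorname{diag}(1,0)$ at $z=0$, and $U(0)=(1,0)^{\mathsf T}$. The first factor has degree $k+1$ and the others have degree $2k+1$, so $N$ has degree at most $D$. Up to a unit of $\cR$,
\begin{equation}\label{eq:detN}
\det N(z)=z^s\prod_{i=1}^k(1-\varepsilon q^iz^k).
\end{equation}
Hence $N$ is admissible of the stated type. With $c_j=p\,\omega(j,kj)/h_j$ we have
\[
c_jU(q^j)=h_j^{-1}\bigl(pL(j,kj),\ \varepsilon L(j+1,kj)\bigr)^{\mathsf T},
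\]
which gives (A).

Up to units of $\cR$, the leading coefficient of the first factor of $N$ is $\left(\begin{smallmatrix}1&-1\\0&0\end{smallmatrix}\right)$, and those of the other factors are the identity. For a suitable unit $u$ we therefore have $M(0)=\left(\begin{smallmatrix}0&1\\0&1\end{smallmatrix}\right)$, which fixes $(1,1)^{\mathsf T}$. By \eqref{eq:detN}, $\det M$ vanishes at $0$ to order $2D-s-k^2=1$. Finally, up to a unit independent of $j$,
\[
\frac{c_{j+1}}{c_j}=\frac{h_j}{h_{j+1}}\,q^{(k^2+2k)j}\prod_{i=1}^k(1-\varepsilon q^{kj+i}).
\]
Since $k^2+2k+D=s$, the number $\nu_j$ is a fixed unit times $h_j/h_{j+1}$. This gives (B).
\end{proof}

\section{Tools for the estimates}\label{sec:tools}

\subsection{Formal solutions}

\begin{lemma}\label{lem:formal}
Let $N$ be admissible of type $(s,D)$. Then \eqref{eq:system} has a unique solution $U=(U^{(1)},U^{(2)})^{\mathsf T}=\sum_tU_tz^t$. The series $\eta=U^{(2)}/U^{(1)}=\sum_t\eta_tz^t$ lies in $\cR[[z]]$, and
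\[
\|U_t\|\le\rho^{-t^2/(2D)+O(t+1)},\qquad \ord\eta_t\ge-\frac{t^2}{2s}-O(t+1).
\]
\end{lemma}

\begin{proof}
Let $N^{[i]}$ be the coefficient of $z^i$ in $N$. The system reads
\[
(I-q^tN(0))U_t=\sum_{1\le i\le\min(D,t)}q^{t-i}N^{[i]}U_{t-i}.
\]
The eigenvalues of $N(0)$ are $1$ and $0$, so for $t\ge1$ the matrices on the left have bounded inverses. This gives existence, uniqueness and $\|U_t\|\ll\rho^{-t}\max_i\|U_{t-i}\|$. The first estimate follows by induction, since $t+(t-i)^2/(2D)\ge t^2/(2D)$ for $i\le D$.

In terms of the entries of $N$,
\[
\eta(z)=\frac{N_{21}+N_{22}\eta(qz)}{N_{11}+N_{12}\eta(qz)}.
\]
Put $\vartheta=\eta-\eta_0$ and $e=N_{11}+N_{12}\eta_0\in1+z\cR[z]$. Then
\[
\vartheta(z)=g_0(z)+\frac{\det N\cdot\vartheta(qz)}{e\,(e+N_{12}\vartheta(qz))}
=g_0(z)+z^s\sum_{k\ge1}g_k(z)\vartheta(qz)^k,
\]
where $g_0=(N_{21}+N_{22}\eta_0)/e-\eta_0$ vanishes at $0$, and $g_k=z^{-s}\det N\cdot(-N_{12})^{k-1}e^{-k-1}$ for $k\ge1$. For a suitable constant $C>0$, the coefficient of $z^i$ in $g_k$ lies in $\cR$ and has order at least $-C(k+i)$.

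We prove by induction that $\eta_t\in\cR$ and $\ord\eta_t\ge C-2Ct-t^2/(2s)$ for $t\ge1$. The contribution of $g_0$ satisfies this. Any other contribution to $\eta_t$ is the coefficient of $z^i$ in some $g_k$, multiplied by $q^{t'}\eta_{t_1}\cdots\eta_{t_k}$, where $t'=t_1+\dots+t_k=t-s-i$ and all $t_l\ge1$. It lies in $\cR$, and its order is at least
\[
-Ci-2Ct'-t'-\frac{t'^2}{2s}\ge C-2Ct-\frac{t^2}{2s}.\qedhere
\]
\end{proof}

\subsection{The coefficients of the linear forms}

Assume (A), and write $c_jU(q^j)=\bB_j\xi-\bA_j$ with $\bA_j,\bB_j\in\Z^2$.

\begin{lemma}\label{lem:forms}
The number $\xi$ is irrational. For large $j$, the vectors $\bA_j,\bB_j$ are linearly independent, both satisfy
\begin{equation}\label{eq:rec}
\bl_{j+1}=\frac{c_{j+1}}{c_j}N(q^j)^{-1}\bl_j,
\end{equation}
and $\|\bB_j\|\le\rho^{(s/2-\lambda)j^2+o(j^2)}$.
\end{lemma}

\begin{proof}
The vectors $\bB_j\xi-\bA_j$ are nonzero for large $j$ and tend to $0$, so $\xi$ is irrational. They satisfy \eqref{eq:rec}, whose coefficients are rational. Hence so do $\bA_j$ and $\bB_j$. The estimate follows from $\|N(q^j)^{-1}\|\ll\rho^{sj}$.

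A relation $a\bB_j=b\bA_j$ with coprime integers $a,b$, valid for one large $j$, would persist for all larger $j$. Then $\bB_j\xi-\bA_j$ would lie in the discrete set $(b\xi-a)\Z^2$, which is impossible.
\end{proof}

\subsection{A congruence modulo powers of $p$}

Assume (A) and (B). Then \eqref{eq:rec} reads $\bl_{j+1}=\nu_jM(p^j)\bl_j$. Lemma~\ref{lem:formal}, applied to $M(qw)$, gives an entire solution of $V(pw)=M(w)V(w)$ with $V^{(1)}(0)=1$. The series $\zeta=V^{(2)}/V^{(1)}=\sum_t\zeta_tw^t$ has a positive radius of convergence. Thus
\begin{equation}\label{eq:zeta}
\zeta_t\in\cR,\qquad |\zeta_t|\le\rho^{O(t+1)},\qquad \ord\zeta_t\ge-t^2/2-O(t+1).
\end{equation}

\begin{lemma}\label{lem:congruence}
Let $a,b\in\Z$ and $(\ell_j,\ell_j')^{\mathsf T}=a\bB_j-b\bA_j$. For large $j$ and $0\le k\le j$,
\[
\ord\Bigl(\ell_j'-\ell_j\sum_{t<k}\zeta_tp^{jt}\Bigr)\ge jk-\frac{k^2}2-O(j),
\]
uniformly in $a,b,k$.
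\end{lemma}

\begin{proof}
The function $\chi(t)=jt-t^2/2$ is concave and increasing on $[0,j]$. By \eqref{eq:zeta} it is therefore enough to treat $k=j$. Put $H_j=\sum_{t<j}\zeta_tp^{jt}$ and $\phi_j=\ell'_j-H_j\ell_j$. With the entries of $M$ evaluated at $w=p^j$, we have
\[
\begin{gathered}
\phi_{j+1}=\nu_j(e_j\phi_j+e_j'\ell_j),\\
e_j=M_{22}-H_{j+1}M_{12},\qquad
e_j'=M_{21}+M_{22}H_j-H_{j+1}(M_{11}+M_{12}H_j).
\end{gathered}
\]
Regard $H_j$ and $H_{j+1}$ as truncations of $\zeta(w)$ and $\zeta(pw)$, so that $e_j$ and $e_j'$ are polynomials in $w$ evaluated at $p^j$.

The constant term of $e_j$ is $M_{22}(0)-\zeta_0M_{12}(0)=\det M(0)=0$. Hence \eqref{eq:zeta} gives $\ord e_j\ge j-O(1)$.

By the equation for $V$, the polynomial $e_j'$ is divisible by $w^j$. Each term of degree at least $j$ involves at most two coefficients $\zeta_t,\zeta_{t'}$, where $t,t'\le j$ and $t+t'\ge j-D$; an absent index counts as $0$. Its order is at least
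\[
\chi(t)+\chi(t')-O(j)\ge\chi(\min(t+t',j))-O(j)\ge j^2/2-O(j).
\]
As $\ell_j\in\Z$, we obtain
\[
\ord\phi_{j+1}\ge\min\{\ord\phi_j+j-O(1),\ j^2/2-O(j)\}.
\]
At a fixed starting index, $\ord\phi_j$ is bounded below independently of $a,b$. Induction now gives $\ord\phi_j\ge j^2/2-O(j)$.
\end{proof}

\subsection{Two cyclotomic products}

Let $\Phi_d$ be the $d$th cyclotomic polynomial. Following \cite[Sections~4 and~5]{KY}, we use the integers
\[
C_j=\prod_{d\ \mathrm{odd}}\Phi_d(x)^{\lfloor j/d\rfloor},\qquad
C_j'=\prod_{\substack{d<2j\\ d\ \mathrm{odd}}}\Phi_d(x).
\]
Both are prime to $x$, and
\begin{equation}\label{eq:cyc}
|C_j|=|x|^{j^2/3+O(j\log j)},\qquad |C_j'|=|x|^{8j^2/\pi^2+O(j\log j)}.
\end{equation}
Indeed, M\"obius inversion gives $|\Phi_d(x)|=|x|^{\varphi(d)+O(1)}$. The sum of $\varphi(d)\lfloor j/d\rfloor$ over odd $d$ is the sum of the odd parts of $1,\dots,j$, which is $j^2/3+O(j)$. The sum of $\varphi(d)$ over odd $d\le y$ is $2y^2/\pi^2+O(y\log y)$.

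\section{The interpolation determinant}\label{sec:det}

We now prove Theorem~\ref{thm:criterion}. Since $\tau>\sigma+\delta$, we have $\Lambda>0$ for $0\le g\le\delta$. Each of the four terms of $\Psi$ is then concave in $g$, and $\Psi'\ge\tau-\delta>0$. Put $\Pi=\Psi'(\delta/\mu_0)$.

Suppose that $|\xi-a/b|<b^{-\mu_0}$ with $b$ large, and let $n=\lfloor(\mu_0\Pi^{-1}\log_\rho b)^{1/2}\rfloor$. Then
\begin{equation}\label{eq:n}
|\xi-a/b|\le\rho^{-\Pi n^2},\qquad \log_\rho b=\Pi n^2/\mu_0+O(n).
\end{equation}
Put $\bl_j=(\ell_j,\ell_j')^{\mathsf T}=a\bB_j-b\bA_j$, which is nonzero by Lemma~\ref{lem:forms}. Set
\[
T=\lfloor\tau n\rfloor,\quad S=\lfloor\sigma n\rfloor,\quad J=\lfloor\delta n\rfloor,\quad
K=\Bigl\lfloor\frac{T+S+J-D}2\Bigr\rfloor.
\]
For large $n$ we have $K=\kappa n+O(1)$, $K\le T$ and $S+J<n$. All error terms below are independent of $a$ and $b$.

\subsection{The matrix and its rank}

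Let $\bP=(P_1,P_2)$ be a row vector of polynomials over $\Q$ of degree less than $K$. Define three kinds of linear forms in its $2K$ coefficients:
\[
\begin{aligned}
F_t&=\text{the coefficient of $z^t$ in }P_1(z)+P_2(z)\eta(z),\\
G_t&=\text{the coefficient of $w^t$ in }w^{K-1}\bigl(P_1(1/w)+P_2(1/w)\zeta(w)\bigr),\\
E_j&=p^{(K-1)j}\,\bP(q^j)\bl_j.
\end{aligned}
\]
Consider the matrix over $\cR$ with rows
\[
F_t\quad(0\le t<T),\qquad G_t\quad(0\le t<S),\qquad E_j\quad(n\le j<n+J).
\]
When $\sigma=0$ there are no rows $G_t$, and $\zeta$ is not needed. We say that the two columns belonging to the coefficients of $z^i$ in $P_1$ and $P_2$ have \emph{exponent} $i$. We write $i'=K-1-i$.

\begin{lemma}\label{lem:rank}
This matrix has rank $2K$.
\end{lemma}

\begin{proof}
Suppose that all rows vanish at some $\bP\ne0$. Let $\mathcal P(z)$ be the $2\times2$ matrix with rows $\bP(z)N(z)$ and $\bP(qz)$. Put $\Omega=\det\mathcal P$ and $R=\bP U$.

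The rows $F_t$ give $R=O(z^T)$. Since $\mathcal P(z)U(qz)=(R(z),R(qz))^{\mathsf T}$ and $U^{(1)}(0)=1$, Cramer's rule shows that $z^T$ divides $\Omega$. By \eqref{eq:rec}, the rows $E_j$ and $E_{j+1}$ give $\mathcal P(q^j)\bl_{j+1}=0$. Hence $\Omega$ also has $J-1$ distinct nonzero roots.

Next, $\deg\Omega\le2K-2+D-S$. This is clear if $S=0$. Otherwise, the rows $G_t$ say that $\widetilde R(z)=\bP(z)V(1/z)\in\Q((1/z))$ has degree at most $K-1-S$. By the definition of $M$,
\[
\mathcal P(z)V(p/z)=\bigl(uz^{-D}\det N(z)\,\widetilde R(z),\ \widetilde R(qz)\bigr)^{\mathsf T},
\]
and the bound again follows from Cramer's rule. As $T+J-1>2K-2+D-S$, we conclude that $\Omega=0$.

Divide $\bP$ by the greatest common divisor of its entries. We still have $\Omega=0$, and we still have $R(0)=0$ because $K\le T$. Now $\bP(z)N(z)=\varrho(z)\bP(qz)$ for a polynomial $\varrho$, so $R(z)=\varrho(z)R(qz)$. The image of $N(0)$ is spanned by $U_0$, and $\bP(0)U_0=0$. Thus $\bP(0)N(0)=0$. Since $\bP(0)\neq0$, this gives $\varrho(0)=0$, which forces $R=0$.

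It follows that $\bP(q^j)(\bB_j\xi-\bA_j)=0$. By Lemma~\ref{lem:forms}, $\bP(q^j)=0$. This contradicts the coprimality of $P_1$ and $P_2$.
\end{proof}

Append at most $D+1$ standard basis columns to obtain a nonsingular square matrix. Let $\Theta\in\cR\setminus\{0\}$ be its determinant.

In each of the next two proofs we perform row operations and then expand along the appended columns. After the operations, the entries of these columns are at most $\rho^{O(n^2)}$ in absolute value in the first proof, and they are integers in the second. It therefore suffices to bound the $2K\times2K$ minors in the original columns. Such a minor omits $O(1)$ rows, which changes the sums of exponents below by only $O(n^2)$.

\subsection{The size of the determinant}

\begin{lemma}\label{lem:size}
We have $\log_\rho|\Theta|\le\Psi(\delta/\mu_0)n^3+o(n^3)$.
\end{lemma}

\begin{proof}
Let $\widehat F_t$ be the coefficient of $z^t$ in $\bP U=U^{(1)}\cdot(P_1+P_2\eta)$. Replacing $F_t$ by $\widehat F_t$ for $t<T$ is a unitriangular operation. In a column of exponent $i$, the entry of $\widehat F_t$ is zero if $i>t$. Otherwise its absolute value is at most
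\[
\rho^{-(t-i)^2/(2D)+O(t+1)}.
\]
The entry of $G_t$ is zero if $i'>t$, and is at most $\rho^{O(n)}$ otherwise.

We have $\bl_j=bc_jU(q^j)+(a-b\xi)\bB_j$. After subtracting multiples of the rows $\widehat F_t$ with $t<T$, the row $E_j$ becomes
\[
b\,p^{(K-1)j}\Bigl(c_j\sum_{t\ge T}q^{jt}\widehat F_t+\Bigl(\frac ab-\xi\Bigr)\bP(q^j)\bB_j\Bigr).
\]
Expand by multilinearity. Each $E_j$ is replaced either by a multiple of some $\widehat F_{t(j)}$ with $t(j)\ge T$, or by the last term. In the latter case we call it an \emph{error row}. Only choices with distinct $t(j)$ contribute. Expand each resulting determinant over permutations, and consider a nonzero product with $m=gn$ error rows. We make three observations.

(i) Since the $t(j)$ are distinct and $j\ge n$, summing over the non-error rows gives
\[
\sum jt(j)\ge T\sum j+n(J-m)^2/2-O(n^2).
\]

(ii) For $k\le K$, the rows $\widehat F_t$ with $t<k$ occupy $k-O(1)$ of the $2k$ columns of exponent less than $k$. At most $k+O(1)$ error rows can use these columns. Hence the exponents $i(j)$ used by the error rows satisfy
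\[
\sum j\,i(j)\ge nm^2/2-O(n^2).
\]

(iii) Let $t_1<t_2<\cdots$ be the indices of all rows $\widehat F_t$ in the product, including the $t(j)$. Let $i_1\le i_2\le\cdots$ be the exponents they use, sorted. There are
\[
T+J-m+O(1)=m+(2\Lambda+\sigma)n+O(1)
\]
of them. The $2i_l$ columns of exponent less than $i_l$ are used by fewer than $l$ of these rows, by at most $m$ error rows, and by at most $(i_l-K+S)_+$ rows $G_t$. Thus $2i_l\le l+m+(i_l-K+S)_+$. Since $t_l\ge l-1$, it follows that
\[
t_l-i_l\ge\min\{(l-m)/2,\ \Lambda n\}-O(1).
\]
The sorted matching minimizes the sum of squared differences. Therefore the pairs $(t,i)$ in our product satisfy
\[
\sum(t-i)^2\ge\Bigl(\frac23\Lambda^3+\sigma\Lambda^2\Bigr)n^3-O(n^2).
\]

Combine these observations with (A), Lemma~\ref{lem:forms} and \eqref{eq:n}. The logarithm to base $\rho$ of the absolute value of the product is at most
\[
\begin{aligned}
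J\log_\rho b&+\sum_{j=n}^{n+J-1}\bigl((K-T)j-\lambda j^2\bigr)
+\sum_{\text{error rows}}\Bigl(\frac s2j^2+Tj-\Pi n^2\Bigr)\\
&-\frac n2\bigl(m^2+(J-m)^2\bigr)-\frac{\Lambda^2(2\Lambda+3\sigma)}{6D}n^3+o(n^3).
\end{aligned}
\]
This is largest when the error rows have the largest indices $j$. It is therefore at most
\[
\bigl(\Psi(g)-\Pi\cdot(g-\delta/\mu_0)\bigr)n^3+o(n^3)\le\Psi(\delta/\mu_0)n^3+o(n^3),
\]
by concavity and the choice of $\Pi$.

It remains to sum the products. Lowering $n$ by a constant in (i) costs $O(n^2)$. It absorbs the factors $\rho^{O(t(j)-T)}$ and leaves a factor $\rho^{-\sum(t(j)-T)}$, whose sum over all $t(j)$ is at most $2^J$. The permutations and the sets of error rows number $\exp(O(n\log n))$.
\end{proof}

\subsection{Divisibility by a power of $p$}

\begin{lemma}\label{lem:order}
We have $\ord\Theta\ge\cV n^3-O(n^2)$.
\end{lemma}

\begin{proof}
For $i\le t$ and any real $c$,
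\begin{equation}\label{eq:split}
(t-i)^2/2\le(t-c)_+^2+(c-i)_+^2.
\end{equation}
For each $i$, multiply the $P_2$-column of exponent $i$ by $p^{\lceil(T/2-i)_+^2/s\rceil}$. This raises the order of the determinant by $T^3/(24s)+O(n^2)$. By Lemma~\ref{lem:formal} and \eqref{eq:split}, every entry of $F_t$ now has order at least $-(t-T/2)_+^2/s-O(n)$. The scaling and the rows $F_t$ together contribute $-T^3/(12s)-O(n^2)$ to our lower bound.

Suppose that $\sigma=0$. The entry of $E_j$ in a column of exponent $i$ is divisible by $p^{ni'}$, and each value of $i'$ occurs in two columns. So the rows $E_j$ contribute at least $nJ^2/4-O(n^2)$, as required.

Suppose that $\sigma>0$, and put $S'=S+J$. Write
\[
E_j=\ell_j\sum_{t<S'}p^{jt}G_t+E_j^*.
\]
The entries of $E_j^*$ in the $P_1$-columns are divisible by $p^{jS'}$. Its entry in the $P_2$-column of exponent $i$ is
\[
p^{ji'}\Bigl(\ell_j'-\ell_j\sum_{t<S'-i'}\zeta_tp^{jt}\Bigr).
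\]
By Lemma~\ref{lem:congruence}, this has order at least $jS'-(S'-i')_+^2/2-O(n)$.

Multiply that column further by $p^{\lceil(S'/2-i')_+^2\rceil}$, at a total cost of $S'^3/24+O(n^2)$. Put $\beta(t)=(t-S'/2)_+^2$. By \eqref{eq:zeta} and \eqref{eq:split}, the entries of $G_t$ now have order at least $-\beta(t)-O(n)$. Those of $E_j^*$ have order at least $jS'-\beta(S')-O(n)$.

Remove the terms with $t<S$ from $E_j$ by row operations, and expand by multilinearity. Give the piece $E_j^*$ the index $t=S'$. Each $E_j$ is then replaced by a piece of index $t\in[S,S']$, whose entries have order at least
\[
jt-\beta(t)-O(n)\ge jS+\bigl(n(t-S)-\beta(t)\bigr)-O(n).
\]
The expression in parentheses increases on $[S,S']$, since $S'<n$. In a nonzero term, no index other than $S'$ is repeated. Hence the rows $G_t$ and $E_j$ together contribute at least
\[
S\sum_{j=n}^{n+J-1}j+\frac{nJ^2}2-\sum_{t<S'}\beta(t)-O(n^2).
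\]
The last sum is $S'^3/24+O(n^2)$. Adding all contributions gives the claim.
\end{proof}

By \eqref{eq:liouville} and Lemmas~\ref{lem:size} and~\ref{lem:order}, we have $\cV\le\Psi(\delta/\mu_0)+o(1)$. This is false for large $b$, which proves Theorem~\ref{thm:criterion}. The resulting bound on $b$ is effective whenever the error term in (A) is, as it is in all three applications.

\section{Ramanujan's theta function}\label{sec:psi}

Here $\varepsilon=1$, $p=x$ and $\xi=\psi(x^{-1})$. Bundschuh~\cite{Bun} obtained the exponent $(3+\sqrt5)/2$ for the Tschakaloff series at every nonzero rational argument. Koizumi--Yokoi reached $18/7$ for $\xi$ by removing the factor $C_j$ from their approximations. We first find this factor in $L(m,2j)$ for every $m\ge0$.

\subsection{Common cyclotomic factors}

\begin{lemma}\label{lem:psi}
For $m,j\ge0$ we have $L(m,2j)\in C_j(\Z\xi+\Z)$.
\end{lemma}

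\begin{proof}
Treat $p$ as an indeterminate. Since $(q;q^2)_\infty(-q;q)_\infty=1$, we have
\[
L(m,n)=\sum_{t\ge n}q^{t(t+1)/2+mt}\frac{(q;q)_t}{(q;q)_{t-n}}.
\]
Let $\mathcal M_n$ be the $\Z[p,q]$-module generated by the $L(m,n)$ with $m\ge0$. By \eqref{eq:L1}, these modules decrease with $n$.

Let $\mathsf S$ be the shift $m\mapsto m+1$, which multiplies the summand by $q^t$. Compare the summands for $n+d$ and $n$, first directly and then after replacing $t$ by $t+d$. This gives
\begin{align}
L(m,n+d)&=\prod_{i=0}^{d-1}(1-p^{n+i}\mathsf S)\,L(m,n),\label{eq:d1}\\
L(m,n+d)&=q^{md+d(d+1)/2}\,\mathsf S^d\prod_{i=1}^d(1-q^i\mathsf S)\,L(m,n).\label{eq:d2}
\end{align}
Let $d$ be odd. Modulo $\Phi_d(p)$, both products equal $1-\mathsf S^d$, and the power of $q$ in front of \eqref{eq:d2} equals $1$. Subtracting, we obtain
\[
(1-\mathsf S^d)^2L(m,n)\in\Phi_d(p)\mathcal M_n.
\]
By \eqref{eq:d1} with $2d$ in place of $d$, this says that $\mathcal M_{n+2d}\subset\Phi_d(p)\mathcal M_n$. Hence $L(m,2j)\in\Phi_d(p)^{\lfloor j/d\rfloor}\mathcal M_0$.

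The series $\psi(q)$ has arbitrarily long gaps, so it is not a rational function. The two coefficient polynomials of $L(m,2j)$ in Lemma~\ref{lem:integral} are therefore unique. They are divisible by $\Phi_d(p)^{\lfloor j/d\rfloor}$ for each odd $d$, and hence by the product of these coprime monic polynomials. Now put $p=x$.
\end{proof}

\subsection{The irrationality measure}

Apply Proposition~\ref{prop:ray} with $k=2$ and $h_j=C_j$. By \eqref{eq:cyc}, conditions (A) and (B) hold with $(s,D,\lambda)=(21,13,13/3)$. In Theorem~\ref{thm:criterion}, take
\[
\mu_0=2.398,\qquad \delta=0.01199,\qquad \sigma=0.13,\qquad \tau=0.66.
\]
Then $\delta/\mu_0=0.005$. Here and below we list the terms of $\Psi$ and $\cV$ in the order of their definitions, rounded to seven decimals:
\[
\begin{aligned}
\Psi(0.005)&\approx-0.0557062+0.0568326-0.0000369-0.0008363,\\
\cV&\approx0.0015680+0.0000719-0.0002386-0.0011409.
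\end{aligned}
\]
Thus $\Psi(0.005)<0.000254$ and $\cV>0.000260$. This proves $\mu(\psi(x^{-1}))\le2.398$.

\section{The divisor function on odd integers}\label{sec:delta}

Here $r=x^{-1}$, $p=x^2$, $q=r^2$ and $\xi=\Delta(r)$, so that $\cR=\Z[r]$. Bundschuh--Zudilin~\cite{BZ} proved $\mu(\xi)\le6$. The common denominator used below is the one with which Koizumi--Yokoi lowered this to $3.940\ldots$. The additional input we need is a system of degree $5$.

\subsection{The $q$-difference system}

For $|Z|<1$, put
\[
H(z,Z)=\sum_{t\ge0}\gamma_t(z)Z^t,\qquad
\gamma_t(z)=\frac{(rz;r)_{2t}}{(q;q)_t}\,(r^{2t+3}z^2;q)_\infty.
\]
The coefficients satisfy
\[
\begin{aligned}
(1-q^{t+1})\gamma_{t+1}(z)&=(1-rz)(1-r^2zq^t)\gamma_t(rz),\\
(1-rzq^t)\gamma_t(z)&=(1-rz)(1-r^3z^2q^t)\gamma_t(rz).
\end{aligned}
\]
Summing over $t$ gives two linear equations for $H(z,Z)$ and $H(z,qZ)$. Their solution is
\begin{align}
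H(z,Z)&=(1-rzZ)H(rz,Z)-r^3z^2(1-Z)H(rz,qZ),\label{eq:H1}\\
H(z,qZ)&=(1-Z)H(rz,Z)+r^2z(Z-rz)H(rz,qZ).\label{eq:H2}
\end{align}
Eliminating $H(rz,Z)$, we also get
\begin{equation}\label{eq:H3}
(1-Z)H(z,Z)=(1-rzZ)H(z,qZ)-r^2zZ(1-rz)^2H(rz,qZ).
\end{equation}

Let $U(z)=\bigl(H(z,rz),\ (1-rz)H(rz,rz)\bigr)^{\mathsf T}$. Use \eqref{eq:H1} at $(z,rz)$, and then \eqref{eq:H1} and \eqref{eq:H2} at $(rz,rz)$. This yields
\[
U(z)=(1-rz)\begin{pmatrix}1+rz-2r^3z^2&-r^5z^2(1-r^3z^2)\\ 1-r^3z^2&-r^5z^2(1-rz)\end{pmatrix}
\begin{pmatrix}H(qz,rz)\\H(qz,r^3z)\end{pmatrix}.
\]
By \eqref{eq:H3} at $(qz,rz)$,
\[
(1-rz)\begin{pmatrix}H(qz,rz)\\H(qz,r^3z)\end{pmatrix}
=\begin{pmatrix}1-r^4z^2&-r^5z^2(1-r^3z)\\1-rz&0\end{pmatrix}U(qz).
\]
Let $N$ be the product of these two $2\times2$ matrices, so that $U(z)=N(z)U(qz)$. Its entries have degree at most $5$, the matrix $N(0)$ fixes $U(0)=(1,1)^{\mathsf T}$, and
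\[
\det N=r^{12}z^6(1-rz)(1-r^2z)^2(1-r^3z).
\]
So $N$ is admissible of type $(6,5)$.

\subsection{A common denominator}

\begin{lemma}
Condition \textup{(A)} holds with $\lambda=7/6-4/\pi^2$.
\end{lemma}

\begin{proof}
Put
\[
W_j(y)=\frac{y^j\prod_{i=0}^{j-1}(1-x^{2i}y)}{\prod_{k=0}^j(y-x^{2k+1})},\qquad
I_j=\sum_{t\ge0}r^tW_j(q^t).
\]
The terms with $t<j$ vanish. Replacing $t$ by $t+j$, we find
\[
I_j=\omega_jU^{(1)}(q^j),\qquad
\omega_j=(-1)^{j+1}r^{3j^2+3j+1}\frac{(q;q)_j}{(r^{2j+1};q)_\infty}.
\]

The polynomial part of $W_j$ has integer coefficients and degree $j-1$. The residue of $W_j$ at $x^{2k+1}$ is
\[
(-1)^kx^{k^2+k}\binom jk_{x^2}\frac{(x^{2k+1};x^2)_j}{(x^2;x^2)_j},
\]
where $\binom jk_{x^2}\in\Z$ is the Gaussian binomial coefficient. For odd $d$, any $j$ consecutive odd numbers, or even numbers, include at least $\lfloor j/d\rfloor$ multiples of $d$. So $C_j$ divides both $(x^{2k+1};x^2)_j$ and $(x^2;x^2)_j$. Moreover,
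\[
\sum_{t\ge0}r^tq^{it}=\frac{x^{2i+1}}{x^{2i+1}-1},\qquad
\sum_{t\ge0}\frac{r^t}{q^t-x^{2k+1}}=-r^{k+1}\Bigl(\xi-\sum_{t<k}\frac{x^{t+1}}{x^{2t+1}-1}\Bigr).
\]
The denominators $x^{2i+1}-1$ with $i<j$ divide $C_j'$. Partial fractions therefore give
\[
\Gamma_jI_j\in\Z\xi+\Z,\qquad \Gamma_j=x\,C_j'\,(x^2;x^2)_j/C_j\in\Z.
\]
Note that $\Gamma_{j-1}$ divides $\Gamma_j$.

The first row of the system at $z=q^{j-1}$ reads
\[
N_{12}(q^{j-1})\,\omega_jU^{(2)}(q^j)=\frac{\omega_j}{\omega_{j-1}}I_{j-1}-N_{11}(q^{j-1})I_j.
\]
The numbers $N_{12}(q^{j-1})$, $N_{11}(q^{j-1})$ and $\omega_j/\omega_{j-1}$ are rational, with numerators and denominators at most $\rho^{O(j)}$. The first of them is nonzero for large $j$. Hence there is a positive integer $e_j\le\rho^{O(j)}$ such that $c_j=e_j\Gamma_j\omega_j$ satisfies $c_jU(q^j)\in(\Z\xi+\Z)^2$. By \eqref{eq:cyc},
\[
|c_j|=|x|^{(8/\pi^2+2/3-3)j^2+O(j\log j)}.
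\]
Since $\rho=x^2$, this proves the lemma.
\end{proof}

\subsection{The irrationality measure}

Apply Theorem~\ref{thm:criterion} with $s=6$, $D=5$, $\lambda=0.7613819\ldots$ and
\[
\mu_0=3.47,\qquad \delta=0.1388,\qquad \sigma=0,\qquad \tau=1.41.
\]
Then $\delta/\mu_0=0.04$, and
\[
\begin{aligned}
\Psi(0.04)&\approx-0.2153707+0.2133219-0.0056807-0.0264063,\\
\cV&\approx0.0048164-0.0389336.
\end{aligned}
\]
Thus $\Psi(0.04)<-0.034135$ and $\cV>-0.034118$. This proves $\mu(\Delta(x^{-1}))\le3.47$.

\section{The $4$-regular partition function}\label{sec:b4}

Here $\varepsilon=-1$, $p=-x$ and $\xi=B_4(x^{-1})$. The previous bound was $3$ \cite[Section~6]{KY}. By Lemma~\ref{lem:integral}, Proposition~\ref{prop:ray} applies with $k=1$ and $h_j=1$. So (A) and (B) hold with $(s,D,\lambda)=(8,5,3/2)$. In Theorem~\ref{thm:criterion}, take
\[
\mu_0=2.521,\qquad \delta=0.070588,\qquad \sigma=0.255,\qquad \tau=1.
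\]
Then $\delta/\mu_0=0.028$, and
\[
\begin{aligned}
\Psi(0.028)&\approx-0.1381746+0.1546261-0.0012989-0.0073304,\\
\cV&\approx0.0186352+0.0024913-0.0028762-0.0104167.
\end{aligned}
\]
Thus $\Psi(0.028)<0.007823$ and $\cV>0.007833$. This proves $\mu(B_4(x^{-1}))\le2.521$ and completes the proof of Theorem~\ref{thm:main}.

\end{document}
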